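\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ih}{\tfrac{i}{2}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\eop}{\hfill $\square$ \vskip.2cm}

\title{\bf From total positivity to global Wronski solutions of the
Moyal-deformed KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wronski matrix of solutions of the heat hierarchy yields a solution of the
KP hierarchy over any associative algebra, provided that it is invertible.
For the Moyal product and interacting solitons, the inverse has so far been
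assumed or treated as a formal series. We prove that it exists for every point
of the totally nonnegative Grassmannian, and for the matrix analogue of such
data, when the commutation phases lie below a constant that depends only on the
number of exponentials. Coefficients near the identity of any Banach algebra
may be included. The solutions are analytic and bounded for all times, whereas
their expansion in the deformation parameter can diverge almost everywhere.
Non-resonant regular KP two-solitons and all regular KdV multi-solitons are
shown to exist for every value of the deformation parameter.
\end{abstract}

Wronskian solutions of the KP hierarchy persist when the dependent variable
lies in a noncommutative associative algebra. Etingof, Gelfand and Retakh
\cite{EGR} expressed them by quasideterminants, and Gilson and Nimmo \cite{GN}
derived them from Darboux transformations. Dimakis and M\"uller-Hoissen
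\cite{DMH07} reduced the construction to the Cole-Hopf transformation
$\phi=\pa(W)W^{-1}$ of a Wronski matrix $W$ (see \cite{ZLS} for a recent
extension of the quasi-Wronskian method). These results are conditional: they
give a solution \emph{if} $W$ is invertible. For ordinary scalar solitons the
condition is understood, since regularity for all times is equivalent to total
nonnegativity of the coefficient matrix \cite{KW}. For matrix solitons there is
still a determinant whose coefficients can be inspected \cite{DMH19}.
\vskip.1cm

No such determinant is available for the Moyal product, one of the main
motivations of the theory. Here interacting solitons have been computed order by
order in the deformation parameter \cite{DMH00}, or as formal series in
exponentials \cite{Pan}. Their scattering has been studied under the assumption
that the required inverses exist \cite{Ham,HO}. Paniak \cite[section~8]{Pan}
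asked whether the two-soliton solution is well defined at nonzero deformation,
and we know of no later answer.
\vskip.1cm

In this paper we prove the invertibility that Proposition~3 of \cite{DMH07}
assumes. Our main result, theorem~1, covers all exponential Wronski data with
real spectral parameters whose undeformed solution is regular and bounded, in
the sense of proposition~1 below. It requires the commutation phases of the $M$
exponentials to be at most $c_M$. This constant does not depend on the spectral
parameters, the point of the Grassmannian, the times or the coefficient algebra.
Section~1 describes the data, and section~2 extends the Moyal product to
exponentially growing functions. Section~3 contains the two estimates
responsible for the uniformity of $c_M$. Section~4 proves the theorem, a
converse, and the scattering behaviour found formally in \cite{Pan,Ham,HO}.
Section~5 removes the smallness condition for a subclass and thereby answers
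Paniak's question for real Moyal parameters. Section~6 collects some remarks.
An appendix shows that the solutions cannot in general be obtained as the sum
of their perturbation series.
\vskip.2cm

\noindent
\textbf{1. Wronski matrices and positivity.} \\
We use the following result of \cite[sections~2 and 3]{DMH07}. Suppose that
elements $\W(i,j)$, $i,j\geq0$, of an associative algebra depend smoothly on
$\mathbf{t}=(t_1,t_2,\ldots)$ and satisfy
\begin{equation}\label{sato}
 \W(i,j)_{t_m}=\W(i+m,j)-\W(i,j+m)-\sum_{k=0}^{m-1}\W(i,k)\,Q\,\W(m-k-1,j)
\end{equation}
with a constant $Q$. Then $\phi=\W(0,0)$ solves the potential KP (pKP)
hierarchy for the product $(a,b)\mapsto aQb$. If the algebra consists of
$N\times N$ matrices over $\mathcal{R}$ and $Q=\mathbf{e}_N\mathbf{e}_N^T$, then
the last diagonal entry $\varphi$ of $\phi$ solves the pKP hierarchy in
$\mathcal{R}$. With $(x,y,t)=(t_1,t_2,t_3)$, its first member is
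\[
 4\varphi_{xt}-\varphi_{xxxx}-3\varphi_{yy}-6(\varphi_x^2)_x
 +6[\varphi_x,\varphi_y]=0\;.
\]

Let $\B$ be a unital complex Banach algebra, and let $n=Nd\leq M$. The data are
a real matrix $K=\diag(\kappa_1,\ldots,\kappa_M)$, a real $d\times M$ matrix
$\Gamma$, a real $M\times n$ matrix $A$ of rank $n$, and
$b_1,\ldots,b_M\in\B$. With finitely many $t_m$ nonzero, put
\[
 \xi_j=\sum_{m\geq1}t_m\kappa_j^m\,,\qquad Z_0=\diag(e^{\xi_j})\,,\qquad
 Z=\diag(b_je^{\xi_j})\;.
\]
The row $\Theta=\Gamma ZA=(\theta_1,\ldots,\theta_N)$ of $d\times d$ matrices
over $\B$ satisfies $\Theta_{t_m}=\pa^m(\Theta)$, where $\pa=\pa_{t_1}$. Its
Wronski matrix is
\begin{equation}\label{W}
 W=VZA\,,\qquad
 V=\begin{pmatrix}\Gamma\\ \Gamma K\\ \vdots\\ \Gamma K^{N-1}\end{pmatrix}.
\end{equation}
We treat $\xi=(\xi_1,\ldots,\xi_M)$ as independent variables. For distinct
$\kappa_j$ the times reach every $\xi\in\R^M$, up to an irrelevant common shift
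of the components. We write $|\cdot|$ for the largest modulus (or norm) of the
entries of a vector or matrix, $\mathbf{e}_j$ for coordinate vectors, and
\[
 T(r)=\{\xi\in\C^M:\ |\mathrm{Im}\,\xi|<r\}\,,\qquad \rho=1/(8M)\;.
\]

For an $n$-element subset $J$ of $\{1,\ldots,M\}$, let $V[J]$ be the
corresponding square submatrix of $V$. Let $V_J$ and $A_J$ be the maximal
minors, and put $\xi_J=\sum_{j\in J}\xi_j$. We call $(V,A)$ \emph{positive} if
\begin{equation}\label{pos}
 V_JA_J>0\qquad\mbox{whenever } A_J\neq0\;.
\end{equation}
For $d=1$, $\Gamma=(1,\ldots,1)$ and $\kappa_1<\cdots<\kappa_M$, all $V_J$ are
positive, and (\ref{pos}) says that $A$ represents a point of the totally
nonnegative Grassmannian. The undeformed objects, formed with the ordinary
product, are
\[
 W_0=VZ_0A\,,\quad \tau=\det W_0=\sum_JV_JA_Je^{\xi_J}\,,\quad
 X_0=Z_0AW_0^{-1}\,,\quad \Pi=X_0V\;.
\]
Thus $\Pi$ projects onto the column space of $Z_0A$ along $\ker V$. We put
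$\pi_J=V_JA_Je^{\xi_J}/\tau$. The next statement is essentially known
(cf.\ \cite{BT,KW,DMH19}).
\vskip.2cm

\textbf{Proposition~1.}
\emph{$X_0$ exists and is bounded on $\R^M$ if and only if $(V,A)$ is positive,
possibly after a change of sign of one column of $A$. In this case $X_0$ and
$\Pi$ are holomorphic on $T(8\rho)$, with a bound that depends only on $V$.}

\textbf{Proof:} Assume (\ref{pos}). On $T(8\rho)$ we have
$|\mathrm{Im}\,\xi_J|<1$, hence $|\tau(\xi)|\geq\half\tau(\mathrm{Re}\,\xi)$
and $\sum_J|\pi_J|\leq2$. Adding a vector $v$ to the $j$th column of $V$
multiplies $\tau$ by $1+(X_0v)_j$. Comparison with the expansion of $\tau$
gives
\[
 X_0=\sum_{A_J\neq0}\pi_J\,\iota_J\,V[J]^{-1}\,,
\]
where $\iota_J$ is the inclusion of the coordinate subspace of $J$. This proves
the bound. Conversely, let $X_0$ exist and be bounded. Then $\tau$ has no
zeros, and we may take it positive. If $A_J\neq0$, let
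$\xi=s\sum_{j\in J}\mathbf{e}_j$ with $s\to\infty$. The column space of $Z_0A$
tends to the coordinate subspace of $J$. A limit point of $X_0$ is a right
inverse of $V$ with range in this subspace, so $V_J\neq0$. The term of $J$ then
dominates $\tau$, so $V_JA_J>0$.
\eop

\noindent
\textbf{2. The Moyal product in the presence of exponentials.} \\
Let $t_l\star t_m-t_m\star t_l=i\vartheta_{lm}$, where $\vartheta$ is real and
antisymmetric, with finitely many nonzero entries. On functions of $\xi$ this
induces the Moyal product associated with the matrix
\[
 \om_{jk}=\sum_{l,m}\vartheta_{lm}\,\kappa_j^l\kappa_k^m\;.
\]
The $\om_{jk}$ are the commutation phases:
$e^{\xi_j}\star e^{\xi_k}=e^{i\om_{jk}}e^{\xi_k}\star e^{\xi_j}$. We use the
integral form of the product,
\begin{equation}\label{star}
 (f\star g)(\xi)=\lim_{\lambda\downarrow0}\frac{1}{(2\pi)^M}\iint
 f(\xi-\half\om p)\,g(\xi+s)\,e^{-ip\cdot s-\lambda(p^2+s^2)}\,dp\,ds\;.
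\end{equation}
Let $C_b^\infty$ denote the smooth $\B$-valued functions all of whose
derivatives are bounded. We need the following standard facts \cite{Rie}. On
$C_b^\infty$ the product is associative, commutes with translations and obeys
the Leibniz rule. It is continuous, uniformly for bounded $\om$, and it also
respects bounded, locally uniform convergence of all derivatives. The Moyal
series is its asymptotic expansion for $\om\to0$. Finally, the Gaussian in
(\ref{star}) may be replaced by any Schwartz functions that tend to $1$ locally
uniformly and have uniformly bounded derivatives.

Let $\cO(r)$ consist of the holomorphic $\B$-valued functions on $T(r)$ that
are bounded on each narrower tube. By Cauchy's estimates, $\cO(r)$ is an
algebra under $\star$.
\vskip.2cm

\textbf{Proposition~2.}
\emph{Let $f,g\in\cO(r)$ and $a,a'\in\R^M$. On the tube of width
$r-\half\max(|\om a|,|\om a'|)$ the limit (\ref{star}) exists for the functions
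$e^{a\cdot\xi}f$ and $e^{a'\cdot\xi}g$, and}
\begin{equation}\label{shift}
 (e^{a\cdot\xi}f)\star(e^{a'\cdot\xi}g)=e^{(a+a')\cdot\xi+\frac i2a\cdot\om a'}\;
 f(\,\cdot+\ih\om a')\star g(\,\cdot-\ih\om a)\;.
\end{equation}

\textbf{Proof:} For fixed $\lambda$, Cauchy's theorem permits the substitution
$p\mapsto p-ia'$, $s\mapsto s-\ih\om a$. It turns the exponent
$-\half a\cdot\om p+a'\cdot s-ip\cdot s$ into $\ih a\cdot\om a'-ip\cdot s$, and
it shifts the arguments of $f$ and $g$ as stated. The shifted Gaussian is an
admissible cut-off.
\eop

The limit (\ref{star}) is bilinear and depends only on the two functions. It
therefore defines a product on finite sums of terms $e^{a\cdot\xi}f$. By
(\ref{shift}) this product obeys the Leibniz rule, and both bracketings of
three factors agree. Each multiplication narrows the tube by a multiple of
$|\om|$. Only a fixed number of such multiplications will occur, with exponents
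$a$ of bounded size, and we take $|\om|$ so small that the total loss is less
than $\rho$. In particular, for $X$ with entries in $\cO(\rho)$,
\begin{equation}\label{diff}
 (X\star W)(\xi)=\sum_{j=1}^M X(\xi+\ih\om\mathbf{e}_j)\,V\mathbf{e}_j\,
 b_je^{\xi_j}\,\mathbf{e}_j^TA\;.
\end{equation}

\noindent
\textbf{3. A slowly varying gauge and a geometric series.} \\
The bound in proposition~1 deteriorates when minors of $V$ become small, for
instance when two $\kappa_j$ approach each other. We remove this dependence by
a diagonal change of basis that varies with $\xi$. From now on, constants
$C,C_1,L$ depend only on $M$.

The \emph{weight} of a path $j_0\to j_1\to\cdots\to j_l$ with respect to a
matrix $P$ is $|P_{j_0j_1}\cdots P_{j_{l-1}j_l}|$. A \emph{cycle} is a closed
path without other repetitions. Suppose that all cycles have weight at most
$1$, and let $h_k$ be the largest weight of a path ending at $k$, the empty
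path included. The maximum is attained on a path with fewer than $M$ edges, and
\begin{equation}\label{potential}
 h_k\geq1\,,\qquad h_j\,|P_{jk}|\leq h_k\;.
\end{equation}
This passage from cycles to diagonal scalings is classical \cite{FP}.
\vskip.2cm

\textbf{Lemma.}
\emph{If all principal minors of a complex matrix have modulus at most $1$,
then every cycle of length $l$ has weight at most $(l!)^l$.}

\textbf{Proof:} The case $l=1$ is clear. Put $\lambda=(l-1)!$ and assume that
cycles of each length $l'<l$ have weight at most $\lambda^{l'}$. Fix $l$
indices, and let $\gamma$ be a cycle through all of them of maximal weight $w$.
We may assume $w>\lambda^l$. Let $\gamma'$ be another cycle through the same
indices, of weight $w'$. An edge of $\gamma'$ that is not in $\gamma$, together
with a path in $\gamma$, forms a cycle of length less than $l$. Remove it from
the multigraph $\gamma+\gamma'$. The remainder is balanced, so it splits into
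cycles. It has fewer than $2l$ edges, so at most one of these cycles has length
$l$. Hence $ww'\leq w\lambda^l$, that is, $w'\leq\lambda^l$. In the expansion
of the principal minor on our $l$ indices, every term other than that of
$\gamma$ is therefore bounded by $\lambda^l$. Thus
$w\leq1+(l!-1)\lambda^l\leq(l\lambda)^l$.
\eop

\textbf{Proposition~3.}
\emph{If $(V,A)$ is positive, there are functions $g_1,\ldots,g_M\geq1$ on
$\R^M$, bounded in terms of $V$ alone, such that}
\begin{equation}\label{gauge}
 g_j(\xi)\leq e^{L|\xi-\xi'|}g_j(\xi')\,,\qquad
 |\Pi_{jk}(\xi+i\eta)|\leq C_1\,\frac{g_k(\xi)}{g_j(\xi)}
 \quad\mbox{for }|\eta|<8\rho\;.
\end{equation}

\textbf{Proof:} Fix a real $\xi$. For $\zeta\in T(8\rho)$ put
$Y=\diag(e^{\zeta_j})$ and $D=I+(Y-I)\Pi(\xi)$. Then
\begin{equation}\label{D}
 \Pi(\xi+\zeta)\,D=Y\,\Pi(\xi)\,,\qquad
 \det D=\det(VYX_0(\xi))=\sum_J\pi_J(\xi)\,e^{\zeta_J}\;.
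\end{equation}
The first identity is checked separately on $\ker V$ and on the range of
$\Pi(\xi)$. Expanding the second in the variables $e^{\zeta_j}-1$ shows that
the principal minor of $\Pi(\xi)$ on a set $J'$ equals
$\sum_{J\supseteq J'}\pi_J(\xi)\in[0,1]$. By the lemma, (\ref{potential})
applies to $\Pi(\xi)/M!$. Hence there are $h_j>0$ such that conjugation by
$\diag(h_j)$ bounds all entries of $\Pi(\xi)$ by $M!$. This conjugation fixes
$Y$. Since $|\det D|\geq\half e^{-M|\mathrm{Re}\,\zeta|}$, Cramer's rule in
(\ref{D}) gives
\[
 |\Pi_{jk}(\xi+\zeta)|\leq C_1\,e^{2M|\mathrm{Re}\,\zeta|}\,h_k/h_j
\]
with some $C_1\geq1$. Now define
\[
 \mu_{jk}(\xi)=C_1^{-1}\sup_{\zeta\in T(8\rho)}
 e^{-2M|\mathrm{Re}\,\zeta|}\,|\Pi_{jk}(\xi+\zeta)|\;.
\]
We have $\mu_{jk}(\xi)\leq h_k/h_j$, so all cycles of $\mu(\xi)$ have weight at
most $1$. Also $\mu_{jk}(\xi)\leq e^{2M|\xi-\xi'|}\mu_{jk}(\xi')$ by
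construction. Let $g_k(\xi)$ be the largest weight, with respect to $\mu(\xi)$,
of a path ending at $k$. Then (\ref{gauge}) holds with $L=2M^2$. Finally
$g_k\leq\max(1,\sup|\Pi|)^{M}$, which proposition~1 bounds in terms of $V$.
\eop

The next estimate uses the almost diagonalization of Weyl operators by Gaussian
wave packets \cite{Gro}, with the exponential decay that analytic symbols
provide \cite{CNR}. The weights are adapted to (\ref{gauge}).
\vskip.2cm

\textbf{Proposition~4.}
\emph{Let $g_j$ be as in proposition~3, and let $M(L+1)|\om|\leq\rho$. Let $f$
be a holomorphic $M\times M$ matrix over $\B$ with
$\|f_{jk}(\xi+i\eta)\|\leq\delta\,g_k(\xi)/g_j(\xi)$ for real $\xi$ and
$|\eta|<2\rho$. Then the star powers of $f$ satisfy}
\[
 \sup_{\R^M}|f^{\star m}|\leq C\,(\max_j\sup g_j)\,(C\delta)^m\;.
\]

\textbf{Proof:} Let $\psi_{x,p}(u)=\pi^{-M/4}e^{ip\cdot u-(u-x)^2/2}$ with
$x,p\in\R^M$. For $h\in C_b^\infty$ put
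$\tilde h(x,p)=\int h\,\overline{\psi_{x,p}}$. This decays faster than any
power of $p$, uniformly in $x$, and
\begin{equation}\label{inv}
 h=(2\pi)^{-M}\iint\psi_{x,p}\,\tilde h(x,p)\,dx\,dp\;.
\end{equation}
The integral converges boundedly and locally uniformly with all derivatives.
For a column $h=(h_j)$ define
\[
 \|h\|_g=\sum_j\int\sup_x\Big(g_j(x-\half\om p)\,\|\tilde h_j(x,p)\|\Big)\,dp\;.
\]
Then $\sup|h|\leq C\|h\|_g$ by (\ref{inv}), and a constant coordinate vector
has norm at most $C\max_j\sup g_j$. It suffices to prove
$\|f\star h\|_g\leq C\delta\|h\|_g$.

Left multiplication by $f_{jk}$ is the Weyl operator with symbol
$f_{jk}(u-\half\om v)$. Put $\bar x=(x+x')/2$ and $\bar p=(p+p')/2$. Its matrix
element $\int(f_{jk}\star\psi_{x',p'})\,\overline{\psi_{x,p}}$ equals
\[
 \pi^{-M}\iint f_{jk}(u-\half\om v)\,
 e^{-(u-\bar x)^2-(v-\bar p)^2+i(p'-p)\cdot u+i(x-x')\cdot(v-\bar p)}\,du\,dv\;.
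\]
Shift $u$ by $i\rho\,\mathrm{sgn}(p'-p)$ and $v$ by
$i(L+1)\,\mathrm{sgn}(x-x')$, componentwise. The argument of $f_{jk}$ stays in
$T(2\rho)$. The Gaussians grow by a constant factor, and the oscillating factor
becomes at most $e^{-\rho|p-p'|-(L+1)|x-x'|}$ in modulus. For real $u,v$,
(\ref{gauge}) and $LM|\om|\leq\rho$ give
\[
 \frac{g_k(u-\half\om v)}{g_j(u-\half\om v)}\leq
 \frac{g_k(x'-\half\om p')}{g_j(x-\half\om p)}\;
 e^{2L|u-\bar x|+\rho|v-\bar p|+L|x-x'|+\rho|p-p'|/2}\;.
\]
The matrix element is therefore bounded by
\[
 C\delta\;\frac{g_k(x'-\half\om p')}{g_j(x-\half\om p)}\;
 e^{-|x-x'|-\rho|p-p'|/2}\;.
\]
Insert (\ref{inv}) into $f\star h$, use this bound, and integrate over $x'$ and
then over $p$. This gives the required inequality.
\eop

\noindent
\textbf{4. Global Wronski solutions.} \\
We measure the size of the deformation by
\[
 \varepsilon=\max\big(|\om|,\ \|b_1-1\|,\ldots,\|b_M-1\|\big)\;.
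\]
Let $Q=\mathbf{e}_N\mathbf{e}_N^T$ and
$R=\sum_{k<N}\mathbf{e}_k\mathbf{e}_{k+1}^T$, regarded as matrices of
$d\times d$ blocks.
\vskip.2cm

\textbf{Theorem~1.}
\emph{For every $M$ there is $c_M>0$ such that the following holds whenever
$(V,A)$ is positive and $\varepsilon\leq c_M$.}
\begin{enumerate}
\item[(i)] \emph{$W$ has a two-sided $\star$-inverse $W^{-1}$, with entries of
the form $\sum_je^{-\xi_j}f_j$, $f_j\in\cO(3\rho)$.}
\item[(ii)] \emph{$X=ZA\star W^{-1}$ is the only solution of $X\star W=ZA$ with
entries in $\cO(\rho)$. It is holomorphic on $T(3\rho)$ and satisfies
$|X-X_0|\leq C_V\,\varepsilon$ there, where $C_V$ depends only on $V$.}
\item[(iii)] \emph{$\phi=\pa(W)\star W^{-1}=VKX$ solves the pKP hierarchy for
the product $a\star Qb$, and its last diagonal block $\varphi$ solves the
Moyal-deformed pKP hierarchy for $d\times d$ matrices over $\B$. Both are real
analytic in the times, and they and each of their derivatives are bounded for
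all times.}
\end{enumerate}
\emph{Conversely, let $\B=\C$ and let $(V,A)$ be arbitrary. Suppose that, along
a sequence of deformations with $\varepsilon\to0$, the equation $X\star W=ZA$
has solutions that are holomorphic and uniformly bounded on a fixed tube. Then
$(V,A)$ is positive, up to the sign of a column of $A$.}

\textbf{Proof:} Choose constant matrices with $VV^+=I$ and $A^+A=I$. The
ordinary inverse $B_0=A^+Z_0^{-1}X_0$ of $W_0$ is of the type considered in
section~2. Define
\[
 G=ZA\star B_0V=Z\star(Z_0^{-1}\Pi)\,,\qquad
 F=\big((I-\Pi)Z_0\big)\star Z^{-1}\,,\qquad S=F+G\;.
\]
Since $V(I-\Pi)=0$ and $(I-\Pi)Z_0A=0$, we have $VF=0$ and $F\star ZA=0$. Hence
\begin{equation}\label{S}
 VS=W\star B_0V\,,\qquad S\star ZA=ZA\star B_0\star W\;.
\end{equation}
By (\ref{shift}) the exponentials in $G$ and $F$ cancel, leaving
\begin{equation}\label{FG}
 G_{jk}(\xi)=b_j\,\Pi_{jk}(\xi-\ih\om\mathbf{e}_j)\,,\qquad
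 F_{jk}(\xi)=(I-\Pi)_{jk}(\xi-\ih\om\mathbf{e}_k)\,b_k^{-1}\;.
\end{equation}
Put $E=S-I$, which vanishes for $\varepsilon=0$. For
$\varepsilon\leq\rho$, proposition~3 and Cauchy's estimate for the first
derivatives of $\Pi$ give
\[
 \|E_{jk}(\xi+i\eta)\|\leq C\varepsilon\,g_k(\xi)/g_j(\xi)
 \qquad(|\eta|<6\rho)\;.
\]
Apply proposition~4 to $E(\,\cdot+i\eta)$ for each $|\eta|<4\rho$. If
$\varepsilon$ is below a constant depending only on $M$, the series
$\sum_m(-E)^{\star m}$ converges uniformly on $T(4\rho)$. By Cauchy's estimates
and the continuity of the product, its sum is a two-sided inverse $S^{-1}$ with
entries in $\cO(4\rho)$. Moreover $|S^{-1}-I|\leq C_V\varepsilon$.

Now (\ref{S}) shows that
\[
 W\star\big(B_0V\star S^{-1}V^+\big)=I\,,\qquad
 \big(A^+Z^{-1}\star S^{-1}\star ZA\star B_0\big)\star W=I\;.
\]
By associativity the two inverses coincide. We obtain
\begin{equation}\label{X}
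 X=G\star S^{-1}V^+\,,\qquad W^{-1}=A^+Z^{-1}\star X\,,
\end{equation}
which proves (i). The estimate in (ii) follows from (\ref{FG}), (\ref{X}) and
$X_0=\Pi V^+$. Uniqueness follows on multiplying $X\star W=ZA$ by $W^{-1}$ from
the right.

For (iii) we follow the Cole-Hopf computation of \cite{DMH07}. Differentiating
$X\star W=ZA$ and multiplying by $W^{-1}$ gives
\[
 X_{t_m}=K^mX-X\star VK^mX\,,\qquad\mbox{and also}\qquad VX=I\;.
\]
By (\ref{W}) we have $VK=RV+QVK$, hence by induction
\[
 VK^mX=R^m+\sum_{k=0}^{m-1}R^kQ\,VK^{m-k}X\;.
\]
It follows that $\W(i,j)=VK^{i+1}XR^j$ solves (\ref{sato}) in the associative
algebra of matrices over $(\cO(3\rho),\star)$. So $\phi$ and $\varphi$ solve
the respective hierarchies. The derivatives are bounded by Cauchy's estimates.

For the converse, Montel's theorem and (\ref{diff}) yield a bounded limit
$X_\infty$ with $X_\infty W_0=Z_0A$ on $\R^M$. The right-hand side has rank
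$n$, so $W_0$ is invertible and $X_0=X_\infty$ is bounded. Proposition~1
applies.
\eop

As the bound in (ii) does not involve $A$, it also controls the solution at
infinity. Let $\B=\C$, and write $X_A$ to display the dependence on $A$.
\vskip.2cm

\textbf{Corollary.}
\emph{Under the assumptions of theorem~1, let $\xi^{(\nu)}\in\R^M$ be a
sequence along which the column space of $Z_0(\xi^{(\nu)})A$ converges to that
of a matrix $A'$ of rank $n$. Then $(V,A')$ is positive up to sign, and
$X_A(\xi^{(\nu)}+\cdot\,)\to X_{A'}$ locally uniformly with all derivatives.}

\textbf{Proof:} Choose real invertible $U_\nu$ with
$A_\nu=Z_0(\xi^{(\nu)})AU_\nu\to A'$. Each $(V,A_\nu)$ is positive up to sign,
and so is the limit. By uniqueness, $X_A(\xi^{(\nu)}+\cdot\,)=X_{A_\nu}$. These
functions are uniformly bounded on $T(3\rho)$. By (\ref{diff}) every limit
point solves the equation for $A'$, and hence equals $X_{A'}$.
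\eop

\textbf{Example.} Along an asymptotic line soliton of a scalar solution, $A'$
has exactly two nonzero maximal minors (see \cite{KW}). Its columns can then be
taken to be $\mathbf{e}_j+a\mathbf{e}_k$ and coordinate vectors. The undeformed
solution is a function of $\xi_k-\xi_j$, and the two shifts in (\ref{diff})
that matter both change this variable by $-\ih\om_{jk}$. So $X_{A'}$ is
obtained from the undeformed solution by the replacement
\begin{equation}\label{phase}
 e^{\xi_k-\xi_j}\ \longmapsto\ \frac{b_k}{b_j}\,e^{\xi_k-\xi_j+i\om_{jk}/2}\;.
\end{equation}
Thus the deformed solution has the classical asymptotic line solitons and phase
shifts, up to the constant factor in (\ref{phase}). This factor was found
formally in \cite{Ham,HO}. The corollary proves these asymptotics, and extends
them to all resonant solitons.
\eop

\noindent
\textbf{5. Solitons that exist for every deformation.} \\
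For some solitons the geometric series can be replaced by an argument based on
positivity of a Cauchy matrix, in the spirit of operator methods for soliton
equations \cite{Mar}. Let $P=\diag(p_l)$ and $\tilde P=\diag(q_l)$ be real
$N\times N$ matrices with $p_k\neq q_l$ for all $k,l$. With real constants
$\eta_l^0$, put
\[
 H_{lk}=\frac{1}{p_k-q_l}\,,\qquad
 \eta_l=\eta_l^0+\sum_mt_m(p_l^m-q_l^m)\,,\qquad
 f=\diag\Big(\frac{1}{1+e^{-\eta_l}}\Big)\;.
\]
Let $\mathbf{1}=(1,\ldots,1)^T$, so that
$HP-\tilde PH=\mathbf{1}\mathbf{1}^T$.
\vskip.2cm

\textbf{Theorem~2.}
\emph{Suppose that $\Delta H+H^T\Delta$ is positive definite for some real
diagonal matrix $\Delta$. Then, for every $\vartheta$, the matrix
$\cT=\Delta Hf+I-f$ has a smooth bounded $\star$-inverse. With
$U=f\star\cT^{-1}\Delta$, the function $\varphi=\mathbf{1}^TU\mathbf{1}$ solves
the Moyal-deformed pKP hierarchy. It and each of its derivatives are bounded
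for all times.}

\textbf{Proof:} After a linear change of finitely many times, $\vartheta$ is
nondegenerate on $2r$ variables, and the others are parameters. Weyl
quantization on $L^2(\R^r)$ maps $\eta_l$ to a self-adjoint operator, and
bounded functions of $\eta_l$ to the same functions of that operator. Let
$\cD\geq0$ be the self-adjoint operator $\diag(e^{-\eta_l})$. Then $\cT$ is
mapped to $(\Delta H+\cD)(I+\cD)^{-1}$. The closed operator $\Delta H+\cD$ and
its adjoint have real part at least a constant $c>0$. So $\Delta H+\cD$ has an
inverse of norm at most $1/c$, and the operator of $\cT$ has an inverse of norm
at most $1+(1+\|\Delta H\|)/c$.

By the theorem of Beals \cite{Bea}, if the Weyl operator of a matrix symbol in
$C_b^\infty$ is invertible on $L^2$, then its inverse has such a symbol. The
seminorms of the new symbol are bounded in terms of those of the old one and
the norm of the inverse. So $\cT^{-1}$ exists, with bounds uniform in the
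parameters. It depends smoothly on them by the resolvent identity.

Put $\Xi=I-f\star\cT^{-1}(\Delta H-I)$. From $(\Delta H-I)f=\cT-I$ we get
\[
 \Xi\star f=U\Delta^{-1},\qquad \Xi\star(I-f)=I-UH,\qquad
 (I-f)\star\cT^{-1}\Delta=\Delta(I-HU)\;.
\]
Functions of a single $\eta_l$ multiply pointwise, so
\[
 f_{t_m}=(I-f)\star P^mf-f\star\tilde P^m(I-f)\;.
\]
Since $U_{t_m}=\Xi\star f_{t_m}\star\cT^{-1}\Delta$, we obtain
\[
 U_{t_m}=(I-UH)\star P^mU-U\star\tilde P^m(I-HU)
 =P^mU-U\tilde P^m-U\star(HP^m-\tilde P^mH)U\;.
\]
Finally,
$HP^m-\tilde P^mH=\sum_{k<m}\tilde P^k\mathbf{1}\mathbf{1}^TP^{m-k-1}$. Hence
$\W(i,j)=\mathbf{1}^TP^iU\tilde P^j\mathbf{1}$ solves (\ref{sato}) with $Q=1$.
\eop

Formally $U=(H+\Delta^{-1}\cD)^{-1}$. Expanding in the exponentials
$\Delta_le^{\eta_l}$ gives the $N$-soliton series (3.6) of \cite{Pan}, up to
sign conventions. The hypothesis of theorem~2 holds in two important cases.

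For $N=2$, the regular non-resonant solitons are those with
$H_{12}H_{21}/(H_{11}H_{22})<1$. Choose $\Delta$ with $\Delta_lH_{ll}>0$ and
$|\Delta_1H_{12}|=|\Delta_2H_{21}|$. Then $\Delta H$ is either symmetric and
positive definite, or its symmetric part is a positive diagonal matrix. So
these two-solitons exist for every real $\vartheta$, which corresponds to an
imaginary parameter in the convention of \cite{Pan}.

For the KdV reduction $q_l=-p_l$, with distinct $p_l>0$, the matrix $H$ is
positive definite and we take $\Delta=I$. The operator of $U$ is then
self-adjoint. Hence $u=2\varphi_x$ is a real, smooth and bounded solution of
$4u_t=u_{xxx}+3(u\star u)_x$, for all $N$ and all $\vartheta$.
\vskip.2cm

\textbf{Remark.} We do not claim that the series in exponentials converges to
$\varphi$. At one special value of the parameter, its termwise summation in
\cite[section~6.2]{Pan} gives a function with singularities. That function
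therefore differs from the solution of theorem~2.
\eop

\noindent
\textbf{6. Further remarks.} \\
Some bound on $\om$ is necessary in theorem~1. For a single soliton with
$b_j=1$, (\ref{phase}) produces a real pole at $\om_{jk}=2\pi$, so $c_M<2\pi$
for $M\geq2$. Our proof gives a much smaller constant. We do not know the best
one, nor whether it can be chosen independently of $M$. Spectral parameters
taken from $\B$, which the formal construction in \cite{DMH07} allows, are not
covered here. Sums of three noncommuting exponentials also occur as quantized
mirror curves, where they are inverted by means of the quantum dilogarithm
\cite{KMZ}. Theorem~1 does not rely on such a closed formula.
\vskip.1cm

If all $\kappa_j$ are positive, then $(V,K^kA)$ is positive for every integer
$k$, and the phases $\om$ are unchanged. The solutions
$\phi_k=\pa^{k+1}(W)\star(\pa^k(W))^{-1}$ of the discrete pKP hierarchy in the
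appendix of \cite{DMH07} therefore exist on the whole lattice, with bounds
uniform in $k$.
\vskip.2cm

\noindent
\textbf{Appendix: A note on the expansion in the deformation parameter.} \\
Let $\B=\C$, $b_j=1$, and let $\vartheta$ be proportional to a parameter
$\hbar$. Since $E=O(\hbar)$, formulas (\ref{FG}) and (\ref{X}) give an
asymptotic expansion $\varphi\sim\sum_r\hbar^r\varphi_r$, uniformly in the
times. It is the formal Wronski solution. We have
$\pa\Pi/\pa\xi_j=(I-\Pi)\mathbf{e}_j\mathbf{e}_j^T\Pi$, so each derivative
raises the degree of a polynomial in the entries of $\Pi$ by at most one. The
terms of order $r$ in $G$ and $E$ have degree at most $r+1$, and the term of
order $r$ in the Moyal series contains $2r$ derivatives. Hence $\varphi_r$ is a
polynomial of degree at most $2r+1$ in the entries of $\Pi$.
\vskip.2cm

\textbf{Proposition~5.}
\emph{Let $d=N=1$ and $\theta_1=e^{\xi_1}+e^{\xi_2}+e^{\xi_3}$ with
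$\kappa_1<\kappa_2<\kappa_3$. Let $\vartheta_{12}=-\vartheta_{21}=\hbar$ be the
only nonzero deformation parameters. At fixed higher times, the series
$\sum_r\hbar^r\varphi_r(x,y)$ has radius of convergence zero for almost every
$(x,y)$.}

\textbf{Proof:} Put $z_j=e^{\xi_j-\xi_3}$ and $\pi_j=z_j/(1+z_1+z_2)$ for
$j=1,2$. The map $(x,y)\mapsto(\pi_1,\pi_2)$ is a diffeomorphism onto an open
triangle, and $\varphi_r$ is a polynomial of degree at most $2r+1$ in
$\pi_1,\pi_2$. Suppose that the claim fails. Then $|\varphi_r|\leq B^{r+1}$ on
a set of positive measure, for some $B$.

By the Remez-type inequality of \cite{BG}, a polynomial of degree $k$ bounded
by $1$ on such a set is bounded on the triangle by an exponential in $k$, whose
base depends only on the measure of the set. By the Bernstein-Walsh inequality
the same holds on the complex bidisc $|\pi_j|\leq1$. So the series converges
uniformly for small complex $\hbar$ and complex $|z_j|\leq1/3$. For such
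$\hbar$, its Taylor coefficient of $(z_1z_2)^m$ is $O(9^m)$.

On the other hand, put $u_j=e^{\xi_j}\star e^{-\xi_3}=e^{-i\om_{j3}/2}z_j$ and
$a_j=\kappa_3-\kappa_j>0$. The equation
$\varphi\star\theta_1=\pa(\theta_1)$ has a unique solution in
$\C[[\hbar,z_1,z_2]]$, namely
\[
 \varphi=\kappa_3-\sum_{l\geq0}(-1)^l\,(a_1u_1+a_2u_2)\star(u_1+u_2)^{\star l}\;.
\]
Here $u_1\star u_2=q\,u_1u_2$ and $u_2\star u_1=q^{-1}u_1u_2$, with
\[
 q=\exp\big(\ih\hbar\,(\kappa_2-\kappa_1)(\kappa_3-\kappa_1)
 (\kappa_3-\kappa_2)\big)\;.
\]
The coefficient of $(u_1u_2)^m$ is an entire function of $\hbar$, given by a
sum over words with $m$ letters of each kind. For $\hbar=-is$ with $s>0$ we
have $q>1$, and all terms of this sum are positive. The word in which all
$u_1$ precede all $u_2$ contributes $a_1q^{m^2}$. Passing from $u_j$ to $z_j$
changes the coefficient only by a factor exponential in $m$. This contradicts
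the bound $O(9^m)$.
\eop

\end{document}
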